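\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\LTot}{\mathrm{LTot}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sls}{/\!/}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
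\title{On lax limits of enriched $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute partially lax limits and colimits of $\infty$-categories enriched in any presentably monoidal $\infty$-category. This extends formulas of Berman, Abell\'an--Haugseng--Martini, Loubaton and Gepner--Heine. More generally, every weighted colimit of enriched $\infty$-categories is a localization of a Grothendieck construction with explicit hom-objects, and we determine exactly when a full subcategory can replace the localization. For diagrams indexed by a marked $(\infty,2)$-category, we compute the hom-objects of the localization itself as colimits over zigzags.
\end{abstract}

\section{Introduction}
\noindent A partially lax colimit glues the categories in a diagram along connecting morphisms, of which only the marked ones must be invertible. Building on Lurie and on Gepner--Haugseng--Nikolaus \cite{GHN}, Berman computed these colimits, and the corresponding limits, in $\Cat_\infty$.

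\begin{theorem}[\cite{Ber} 4.4]\label{ThmBer}
Let $I$ be a marked $\infty$-category and $F:I\to\Cat_\infty$. Call a morphism of the cocartesian unstraightening of $F$ marked if it is cocartesian with marked image in $I$. Inverting these morphisms gives the lax colimit of $F$, and the sections that preserve markings form the lax limit. The cartesian unstraightening computes the oplax colimit and limit in the same way.
\end{theorem}

\noindent Later work raised the dimension. The theorem now holds for diagrams indexed by $(\infty,2)$-categories \cite{Ab,GHL}, for diagrams of $(\infty,2)$-categories \cite{AHM}, and for diagrams of $(\infty,\omega)$-categories (\cite{Lou} 4.2.3.12--13, and \cite{GHe2}). These results have two limitations. They rest on fibrations, which are not available for a general enrichment: there is no projection from a spectral category to $I$, for instance. They also describe the colimit as a localization, which does not reveal its hom-objects. Our main result addresses both points.

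\begin{theorem*}[Theorems \ref{ThmMarked} and \ref{ThmZigzag}]
Let $\V$ be any presentably monoidal $\infty$-category, $I$ a small $(\infty,2)$-category with some morphisms marked, and $F:I\to\Cat^\V$ a diagram of $\V$-enriched $\infty$-categories.
\begin{itemize}
\item There is a $\V$-category $\Gr(F)$ with objects $(i,x)$, for $x\in F(i)$, and
$$\Gr(F)((i,x),(j,y))\simeq\colim_{h\in I(i,j)^\op}F(j)(hx,y).$$
The lax colimit is its localization at the maps $(i,x)\to(j,fx)$ with $f$ marked.
\item Let $I^\adj$ be obtained by freely adjoining left adjoints to the marked morphisms, and extend $F$ to $I^\adj$ by composing profunctors. The hom-object from $(i,x)$ to $(j,y)$ in the lax colimit is
$$\colim_{z\in I^\adj(i,j)^\op}F(z)(x,y).$$
\item There is a $\V$-category $\Gr^\vee(F)$ with the same objects and
$$\Gr^\vee(F)((j,y),(i,x))\simeq\colim_{h\in I(i,j)}F(j)(y,hx).$$
The lax limit consists of the presheaves on $\Gr^\vee(F)$ which are represented on each $F(i)$ by an object $s_i$, with $fs_i\to s_j$ invertible for marked $f:i\to j$.
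\end{itemize}
\end{theorem*}

\noindent The first and third statements hold much more generally:
\begin{itemize}
\item (All dimensions) Theorem \ref{ThmMarked} allows $I$ to be an $(\infty,\omega)$-category with cells of any dimension marked. Taking $\V=\Cat_\omega$ returns the colimit formula of Loubaton and Gepner--Heine.
\item (All weights) Theorem \ref{ThmWeight} allows $I$ to be enriched in $\Cat^\U$, for any symmetric monoidal base $\U$ of $\V$, and treats every weighted limit and colimit. It also gives a necessary and sufficient condition on the weight for the colimit to be computed without localizing.
\end{itemize}
We prove the second statement only for $(\infty,2)$-categories $I$, although this covers all $\Cat_\infty$-weighted colimits. We do not treat the oriented colimits of \cite{GHe2}. Straightening for $(\infty,\omega)$-categories is an input, used only to analyze the weights that define lax limits.

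For ordinary enriched categories, the Grothendieck construction is studied by Tamaki \cite{Tam} and Beardsley--Wong \cite{BW}, and conical colimits by Sukowski-Bang \cite{Suk}. Weighted pseudocolimits of ordinary categories are presented as localizations by Lambert \cite{Lam}; see also \cite{DDS}. Our method is to pass to presheaves, where lax limits have explicit free objects. The good behavior of lax limits in locally cocomplete settings is a familiar idea, found in \cite{GS,CDW,Ram}. Lemma \ref{LemDescent} is a lax version of Beck--Chevalley descent (\cite{HA} 4.7.5.2), related to Weber's computation of codescent objects \cite{Web}. Adjoining adjoints as a refinement of localization is due to Dawson--Par\'e--Pronk \cite{DPP} (see \cite{RR} for $\infty$-categories), and our zigzag formula is in the spirit of Dwyer--Kan's hammocks \cite{DK}.

Section 2 collects the enriched category theory we need, and Section 3 introduces the weights. The Grothendieck construction is the subject of Section 4, and the zigzag formula of Section 5. Section 6 has examples.

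\section{Enriched $\infty$-categories}
\noindent Throughout, $\U$ is a presentably symmetric monoidal $\infty$-category and $\V$ is an associative algebra in $\mathrm{Mod}_\U(\mathrm{Pr}^L)$. We write $\Cat^\V$ for the $\infty$-category of small univalent $\V$-categories. Two choices of $\U$ are of particular interest:
\begin{itemize}
\item $\U=\Sp$, the $\infty$-category of spaces. Then $\Cat^\U=\Cat_\infty$, and $\V$ is any presentably monoidal $\infty$-category.
\item $\U=\Cat_\omega$, the cartesian monoidal $\infty$-category of (inductive) $(\infty,\omega)$-categories. Then $\Cat^\U=\Cat_\omega$.
\end{itemize}
Every $\V$ has a \emph{trivial} $\Cat_\omega$-algebra structure $\Cat_\omega\to\Sp\to\V$, where the first functor inverts all cells.

We use the following results of \cite{GH,Hin,Hei,RZ}, together with the Yoneda, co-Yoneda and Fubini lemmas for enriched coends.

\begin{enumerate}
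\item[(E1)] $\Cat^\U$ is presentably symmetric monoidal, and $\Cat^\V$ is a presentable module over it. The product $K\boxtimes C$ has pairs as objects and tensor products as hom-objects. Its adjoints are $\Fun(C,T)\in\Cat^\U$ and $T^K\in\Cat^\V$. Essentially surjective and fully faithful functors form a factorization system. A natural transformation is invertible if its components are.

\item[(E2)] A presentable right $\V$-module $M$ is a large $\V$-category, and $M^K$ is again such a module, with pointwise colimits and action. Restriction along $k:K\to K'$ has a left adjoint
$$(k_!s)(b)=\int^{a\in K}K'(ka,b)\otimes s(a).$$
It commutes with \emph{linear} functors $M\to M'$, meaning those which preserve colimits and the action. Coends and weighted colimits are realizations of bar constructions.

\item[(E3)] The presheaf module $\Ps(C)=\Fun(C^\op,\V)$ is the free cocompletion of $C$, and $\Ps(K\boxtimes C)\simeq\Ps(K)\otimes_\U\Ps(C)$ compatibly with the $\Cat^\U$-actions. A functor $h$ induces an adjunction $h_!\dashv h^*$ of linear functors, and $h_!$ extends $h$.

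\item[(E4)] Suppose a small full subcategory $C$ of a presentable $\V$-module $M$ is such that the functors $M(c,-):M\to\V$ are linear and jointly conservative. Then $M\simeq\Ps(C)$.
\end{enumerate}

\noindent When $\U=\Cat_\omega$, a \emph{cell} of $T\in\Cat^\V$ means a cell of its underlying $\U$-category. The last assertion of (E1) then holds for cells of all dimensions. Indeed, each hom-object of $\Fun(C,T)$ is a totalization whose zeroth term records the components, and a cell of a totalization is invertible if its image in the zeroth term is.

Fix a small category $I$ enriched in $\Cat^\U$. Indices $i,j,k$ range over a fixed set of representatives of its objects. A \emph{diagram} is a $\Cat^\U$-functor $F:I\to\Cat^\V$, and we write $hx$ for $F(h)(x)$. A diagram of large $\V$-categories is \emph{linear} if its values are presentable $\V$-modules and each $h$ acts by a linear functor.

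Let $I^\coop$ have hom-objects $I(j,i)^\op$. A diagram $F$ gives two linear diagrams with values $\Ps(F(i))$:
\begin{itemize}
\item $\Ps^*F=\Fun(F^\op,\V)$, defined on $I^\coop$ by $h\mapsto h^*$. We will need only its $\U$-module structure.
\item $\Ps_!F$, defined on $I$ by $h\mapsto h_!$. By (E3), free cocompletion is a $\Cat^\U$-linear left adjoint (after enlarging the universe), so the Yoneda embeddings form a map of diagrams $F\to\Ps_!F$.
\end{itemize}

\section{Lax limits}
\noindent A \emph{covariant weight} $W:I\to\Cat^\U$ defines a weighted limit $\{W,F\}$. A \emph{contravariant weight} $W:I^\op\to\Cat^\U$, whose action we write as $h^*w$, defines a weighted colimit $W\star F$. In the second case $W^\op$ is a covariant weight on $I^\coop$, and the universal property of $W\star F$ gives
\begin{equation}\label{EqPsh}
\Ps(W\star F)\simeq\{W^\op,\Ps^*F\}.
\end{equation}

A covariant weight is the realization of its bar resolution
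$$B_n(W)=\coprod_{i_0,\ldots,i_n}I(i_n,-)\boxtimes I(i_{n-1},i_n)\boxtimes\cdots\boxtimes I(i_0,i_1)\boxtimes W(i_0),$$
where the face $d_k$ omits $i_k$. In particular, $d_0$ is the only face that uses the action of $I$ on $W$.

\begin{definition}
For covariant $W$, put $W^\lax=\int^{[n]\in\Delta}[n]\boxtimes B_n(W)$. For contravariant $W$, put $W^\lax=((W^\op)^\lax)^\op$. In both cases the functors $[n]\to[0]$ induce a map $W^\lax\to W$.
\end{definition}

\noindent For covariant $W$ and a possibly large diagram $N$, put $N^n=\{B_n(W),N\}$. Then $\{W,N\}$ is the totalization of $N^\bullet$, and $\{W^\lax,N\}$ is the \emph{lax totalization}
$$\LTot(N^\bullet)=\int_{[n]\in\Delta}(N^n)^{[n]}.$$
An object $s$ of the latter has components $s^n:[n]\to N^n$. The component $s^0$ is a family of functors $s_i:W(i)\to N(i)$. The component $s^1:d^1s^0\to d^0s^0$ is a family of maps
$$\sigma_h:h\,s_i(w)\to s_j(hw),$$
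natural in $h\in I(i,j)$ and $w\in W(i)$. The component $s^2$ witnesses $\sigma_{gh}\simeq\sigma_g\circ g\sigma_h$.

\begin{lemma}\label{LemStrict}
The functor $\{W,N\}\to\{W^\lax,N\}$ is fully faithful. Its image consists of the objects for which every $\sigma_h$ is invertible.
\end{lemma}

\begin{proof}
It is the end of the functors $N^n\to(N^n)^{[n]}$, which are fully faithful onto the strings of equivalences. So it is fully faithful onto those $s$ for which every edge of every $s^n$ is invertible. Each such edge is the image of $s^1$ under a cosimplicial operator, and invertibility of $s^1$ is detected on components.
\end{proof}

\noindent The next definition describes the weights for which localization will be unnecessary.

\begin{definition}\label{DefBasis}
Let $W$ be covariant, and let $A$ be a set of pairs $a=(i_a,w_a)$ with $w_a\in W(i_a)$. We call $A$ a \emph{basis} if:
\begin{enumerate}
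\item[(i)] every object of every $W(j)$ is equivalent to $fw_a$ for some $a\in A$ and $f:i_a\to j$;
\item[(ii)] for all $a,b\in A$, $f:i_a\to j$ and $g:i_b\to j$, acting and composing gives an equivalence
$$\int^{h\in I(i_a,i_b)}I(i_a,j)(f,gh)\otimes W(i_b)(hw_a,w_b)\longrightarrow W(j)(fw_a,gw_b).$$
\end{enumerate}
A basis of a contravariant weight $W$ is a basis of $W^\op$. In this case (ii) asks that, for $f:i\to i_a$ and $g:i\to i_b$, the following be an equivalence:
\begin{equation}\label{EqBasis}
\int^{h\in I(i_a,i_b)}W(i_a)(w_a,h^*w_b)\otimes I(i,i_b)(hf,g)\longrightarrow W(i)(f^*w_a,g^*w_b).
\end{equation}
\end{definition}

\noindent For the rest of this section $\U=\Cat_\omega$, so $I$ is an $(\infty,\omega)$-category. We recall two facts from \cite{Lou,GHe1,GHe2}.

\begin{enumerate}
\item[(F1)] Unstraightening $\Phi\mapsto\Un(\Phi)$ is an enriched equivalence from $\Fun(I,\Cat_\omega)$ to cocartesian fibrations over $I$ and cocartesian functors. It is compatible with base change, so the fibers of $\Un(\Phi)$ are the values of $\Phi$. It preserves weighted colimits as a functor to $\Cat_\omega$. Pullback along a cocartesian fibration preserves colimits. The dual statements hold for cartesian fibrations.
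\item[(F2)] The functor $\Un(\Phi)((j,x),(k,y))\to I(j,k)$ is the cartesian fibration classified by $h\mapsto\Phi(k)(hx,y)$. Its fiber over $h$ is identified by precomposing with the cocartesian morphism $(j,x)\to(k,hx)$. The cartesian cells of these fibrations are preserved by composition in $\Un(\Phi)$ and by cocartesian functors.
\end{enumerate}

\noindent The \emph{lax slice} $I_{i\sls}=\Un(I(i,-))$ is a contravariant weight. Reversing all cells of $I$, forming the lax slice, and reversing all cells again gives a covariant weight $I_{\sls j}$.

A \emph{marking} of $I$ is a collection of cells of positive dimension. We mark a cell of either slice if it is (co)cartesian and lies over a marked cell. As in \cite{Ber}, we write $|I_{i\sls}^\dag|$ and $|I_{\sls j}^\dag|$ for the results of inverting the marked cells. The transition functors preserve marked cells and invertibility is detected on components, so these are again weights.

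\begin{definition}\label{DefLax}
For a marked $(\infty,\omega)$-category $I$ and $F:I\to\Cat^\V$, put
$$\mathrm{colim}^\lax(F)=|I_{-\sls}^\dag|\star F,\qquad\mathrm{lim}^\lax(F)=\{|I_{\sls-}^\dag|,F\}.$$
\end{definition}

\noindent For an $\infty$-category $I$, these are the weights of \cite{Ber} 3.3. A \emph{marked $(\infty,2)$-category} will mean one in which some morphisms and all higher cells are marked, which is the setting of \cite{Ab,GHL,AHM}. Oplax limits and colimits are obtained by passing to opposite categories, so we discuss only the lax ones.

\begin{proposition}\label{PropSlice}
The identities $(j,\id_j)$ form a basis of $I_{-\sls}$, and also of $I_{\sls-}$.
\end{proposition}

\begin{proof}
Definition \ref{DefBasis} is invariant under symmetric monoidal automorphisms of $\U$, such as reversing all cells. It therefore suffices to treat $W(i)=I_{i\sls}$. Condition (i) holds because the object $f:i\to j$ is $f^*\id_j$.

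For (ii), fix $f:i\to j$ and $g:i\to k$. Put $J=I(j,k)$ and $\Lambda(h)=W(j)(\id_j,h)$. The functor $h\mapsto h^*\id_k$ is the inclusion of the fiber $J\to W(j)$. So by (F2), $\Lambda$ is an enriched functor from $J$ to cartesian fibrations over $J$ and cartesian functors. The map (\ref{EqBasis}) is induced by
$$\Lambda(h)\times I(i,k)(hf,g)\to W(i)(f,g),$$
which applies the cocartesian functor $f^*$ to the first factor and then composes. By (F2) again, this is a cartesian functor over $J$, where the second factor is constant. By (F1), the coend is a cartesian fibration whose fibers are the coends of the fibers, and (\ref{EqBasis}) is a cartesian functor. We may thus check that it is an equivalence on the fiber over each $h'\in J$.

Precomposition with the cocartesian morphism $\id_j\to h'$ identifies the fiber of $\Lambda(h)$ with $J(h',h)$, naturally in $h$. Since $f^*$ carries this morphism to the cocartesian morphism $f\to h'f$, the map on fibers is
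$$\int^{h\in J}J(h',h)\times I(i,k)(hf,g)\to I(i,k)(h'f,g).$$
This is an equivalence by the co-Yoneda lemma.
\end{proof}

\section{Lax limits of enriched $\infty$-categories}
\noindent We return to general $\U$.

\begin{definition}
For a contravariant weight $W$ and a diagram $F$, the \emph{Grothendieck construction} is $\Gr(W,F)=W^\lax\star F$.
\end{definition}

\noindent The $0$-simplices of the bar construction give functors $W(i)\boxtimes F(i)\to\Gr(W,F)$. They are jointly essentially surjective, since $\Gr(W,F)$ is a colimit of terms whose objects all come from $0$-simplices. We denote objects by $(i,w,x)$. The $1$-simplices give \emph{marked morphisms}
$$(i,h^*w,x)\to(j,w,hx),\qquad h\in I(i,j).$$

\begin{theorem}\label{ThmWeight}
Let $F:I\to\Cat^\V$ be a diagram.
\begin{enumerate}
\item For any contravariant weight $W$, the colimit $W\star F$ is the localization of $\Gr(W,F)$ at the marked morphisms. Composition with the marked morphisms induces equivalences
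$$\int^{h\in I(i,j)}W(i)(w,h^*w')\otimes F(j)(hx,y)\simeq\Gr(W,F)((i,w,x),(j,w',y)).$$
\item For a set $A$ of pairs $(i_a,w_a)$, let $\Gr_A(W,F)$ be the full subcategory on the objects $(i_a,w_a,x)$. The functor $\Gr_A(W,F)\to W\star F$ is an equivalence for all $\V$ and $F$ if and only if $A$ is a basis of $W$.
\item For any covariant weight $W$, there is a $\V$-category $H=\Gr^\vee(W,F)$ with objects $(i,w,x)$ and
$$H((j,w',y),(i,w,x))\simeq\int^{h\in I(i,j)}W(j)(hw,w')\otimes F(j)(y,hx),$$
such that $\Ps(H)\simeq\{W^\lax,\Ps_!F\}$. The limit $\{W,F\}$ is the full subcategory of presheaves $M$ such that each $M(i,w,-)$ is represented by some $s_i(w)\in F(i)$ and each $hs_i(w)\to s_j(hw)$ is invertible.
\item If $A$ is a basis of the covariant weight $W$, let $H_A\subseteq H$ be spanned by the objects $(i_a,w_a,x)$. Then $\{W,F\}$ is the full subcategory of $\Ps(H_A)$ on those $M$ for which each $M(i_a,w_a,-)$ is representable.
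\end{enumerate}
\end{theorem}

\noindent For $\U=\Cat_\omega$, put $\Gr(F)=I_{-\sls}\star F$. Write $(i,x)$ for the image of $(\id_i,x)$, and call a cell of $\Gr(F)$ \emph{marked} if it is the image of $(c,x)$ with $c$ a marked cell of some $I_{i\sls}$ and $x\in F(i)$. Thus the marked morphisms are the maps $(i,x)\to(j,fx)$ with $f$ marked.

\begin{theorem}\label{ThmMarked}
Let $\V$ be a presentably monoidal $\Cat_\omega$-algebra, $I$ a small marked $(\infty,\omega)$-category, and $F:I\to\Cat^\V$ a diagram.
\begin{enumerate}
\item Every object of $\Gr(F)$ is equivalent to some $(i,x)$, and
$$\Gr(F)((i,x),(j,y))\simeq\int^{h\in I(i,j)}I_{i\sls}(\id_i,h)\otimes F(j)(hx,y).$$
The lax colimit of $F$ is the localization of $\Gr(F)$ at the marked cells.
\item There is a $\V$-category $\Gr^\vee(F)$ with objects $(i,x)$ and
$$\Gr^\vee(F)((j,y),(i,x))\simeq\int^{h\in I(i,j)}I_{\sls j}(h,\id_j)\otimes F(j)(y,hx),$$
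such that $\{I_{\sls-},F\}$ is the full subcategory of presheaves on $\Gr^\vee(F)$ which are representable on each $F(i)$. The lax limit of $F$ is the full subcategory of those for which the corresponding map $I_{\sls-}\to F$ inverts the marked cells.
\end{enumerate}
\end{theorem}

\begin{remark}\label{RmkTrivial}
By (F2), $I_{i\sls}(\id_i,h)$ is the slice of $I(i,j)$ over $h$. So each hom-object of $\Gr(F)$ is an oplax colimit, in $\V$, of hom-objects of the $F(j)$.

Suppose $I$ is an $(\infty,2)$-category and $\V$ has the trivial algebra structure. Then this slice has a terminal object, so it acts on $\V$ as a point, and dually for $I_{\sls j}(h,\id_j)$. Moreover, all cells of dimension at least $2$ in a $\V$-category are invertible. We obtain the first and third statements in the introduction.

If $\V=\Cat_\omega$, then $\Gr(F)\simeq\Un(F)$ by (F1), and we recover the known colimit formula. If $\V=\Sp$ and $I$ is an $\infty$-category, a presheaf on $\Gr^\vee(F)$ is a section of $\Un(\Ps_!F)$, and representability picks out the sections of $\Un(F)$, as in Theorem \ref{ThmBer}.
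\end{remark}

\noindent Both theorems follow from a computation of free objects in lax totalizations. For a cosimplicial $\infty$-category $C^\bullet$, put $D^\bullet=C^{[0]\star\bullet}$. The cofaces $d^0:C^n\to C^{n+1}=D^n$ form a cosimplicial map.

\begin{lemma}\label{LemDescent}
Suppose each $d^0:C^n\to D^n$ has a left adjoint $L_n$, and the Beck--Chevalley map $L_nD(\alpha)\to C(\alpha)L_m$ is invertible for each $\alpha:[m]\to[n]$ with $\alpha(0)=0$. Then evaluation $\LTot(C^\bullet)\to C^0$ has a left adjoint $\lambda$. For $s=\lambda(x)$, the composite $d^1x\to d^1s^0\to d^0s^0$ exhibits $s^0$ as $L_0(d^1x)$.
\end{lemma}

\begin{proof}
Mark the morphisms $\alpha$ of $\Delta$ with $\alpha(0)=0$. The functor $(\Delta_{/[n]})^\op\to[n]$ given by $\beta\mapsto\beta(0)$ is natural in $[n]$ and inverts marked morphisms. It has the section $k\mapsto([k,n]\subseteq[n])$, and each $\beta$ factors naturally through $[\beta(0),n]$ by a marked morphism. Hence it is the localization at the marked morphisms. It follows that $\LTot(C^\bullet)$ is the oplax limit of $C^\bullet$ for this marking. By Theorem \ref{ThmBer}, it consists of the sections of the associated cartesian fibration over $\Delta^\op$ which send marked morphisms to cartesian ones. The same holds for $D^\bullet$.

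The map $d^0$ is a map of cartesian fibrations with fiberwise left adjoints, so it has a left adjoint $L$ relative to $\Delta^\op$ (\cite{HA} 7.3.2.6). The hypothesis says that $L$ preserves cartesian morphisms over marked morphisms. Composing with sections gives an adjunction
$$L:\LTot(D^\bullet)\rightleftarrows\LTot(C^\bullet):d^0.$$

Next, $\Delta([0]\star[m],[n])=\coprod_{k\in[n]}\Delta([m],[k,n])$, naturally in $[m]$. By the co-Yoneda lemma, $\LTot(D^\bullet)$ is therefore the limit of $C^\bullet$ weighted by
$$E([n])=\coprod_{k\in[n]}[k,n].$$
Write the objects of $E([n])$ as pairs $(k,l)$ with $k\leq l$. Then $d^0$ is induced by $(k,l)\mapsto l$. Also, $C^0$ is the limit weighted by the discrete categories $E_0([n])=\Delta([0],[n])$.

Define $\iota:E_0\to E$ by $\iota(k)=(k,k)$ and $\pi:E\to E_0$ by $\pi(k,l)=k$. There is an adjunction $\iota\dashv\pi$, strictly natural in $[n]$, with counit $(k,k)\to(k,l)$. It induces an adjunction
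$$\pi^*:C^0\rightleftarrows\LTot(D^\bullet):\iota^*.$$
The composite right adjoint $\iota^*d^0$ is evaluation, so we may take $\lambda=L\pi^*$.

Finally, let $s=\lambda(x)$. The unit $\pi^*x\to d^0s$ of $L\dashv d^0$ is the composite $\pi^*x\to\pi^*\iota^*d^0s\to d^0s$. Its component in $D^0=C^1$ is found by evaluating at $(0,1)\in E([1])$, which gives $d^1x\to d^1s^0\to d^0s^0$.
\end{proof}

\begin{lemma}\label{LemFree}
Let $W$ be a covariant weight, $N$ a linear diagram, and $w\in W(i)$.
\begin{enumerate}
\item The functor $\{W^\lax,N\}\to N(i)$ given by $s\mapsto s_i(w)$ has a linear left adjoint $\lambda_{i,w}$. For $s=\lambda_{i,w}(m)$, the maps
$$\eta_h:hm\to hs_i(w)\xrightarrow{\sigma_h}s_j(hw)$$
exhibit $s_j$ as the left Kan extension of $h\mapsto hm$ along the functor $I(i,j)\to W(j)$, $h\mapsto hw$. Thus
$$s_j(w')\simeq\int^{h\in I(i,j)}W(j)(hw,w')\otimes hm.$$
\item If $(i,w)$ belongs to a basis of $W$, then $\lambda_{i,w}$ takes values in $\{W,N\}$.
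\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $W^+(j)=\coprod_kI(k,j)\boxtimes W(k)$. Separating the last factor of the bar construction, we have
$$N^n=\prod_jQ^n(j)^{W(j)},\qquad N^{n+1}=\prod_jQ^n(j)^{W^+(j)},$$
where $Q^0(j)=N(j)$ and
$$Q^n(j)=\prod_{i_1,\ldots,i_n}N(i_n)^{I(i_{n-1},i_n)\boxtimes\cdots\boxtimes I(j,i_1)}.$$
The coface $d^0$ is restriction along the actions $W^+(j)\to W(j)$. It has a left adjoint $L_n$ by (E2).

If $\alpha(0)=0$, then $\alpha$ is a composite of codegeneracies and cofaces other than $d^0$. So $\alpha$ does not involve $W(j)$, and $[0]\star\alpha$ does not involve $W^+(j)$. Both act by postcomposition with the same functors $Q^m(j)\to Q^n(j)$. These are built from restrictions and the transition functors of $N$, so they are linear. By (E2) they commute with left Kan extension, and Lemma \ref{LemDescent} applies.

The left adjoint of the evaluation $N^0\to N(i)$ sends $m$ to the family $x$ with $x_i=W(i)(w,-)\otimes m$ and all other components initial. Since $N$ is linear, the $j$-th component of $d^1x$ is the left Kan extension of $h\mapsto hm$ along the functor $I(i,j)\to W^+(j)$, $h\mapsto(h,w)$. Applying $L_0$ extends it further along $W^+(j)\to W(j)$. This proves the formula, with the stated unit. The formula shows that $\lambda_{i,w}$ preserves the $\V$-action.

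(2) Let $s=\lambda_{i,w}(m)$, let $(k,w')$ be another member of the basis, and let $g:k\to j$. Since $g$ acts linearly on $N$, we may regard $\sigma_g$ at $w'$ as a map
$$\int^{h\in I(i,k)}W(k)(hw,w')\otimes ghm\longrightarrow\int^{f\in I(i,j)}W(j)(fw,gw')\otimes fm.$$
The cocycle identity gives $\sigma_g\circ g\eta_h\simeq\eta_{gh}$, naturally in $h$. So this map is the one induced by $h\mapsto gh$ and the action of $g$ on $W$. By the co-Yoneda and Fubini lemmas, it is obtained from the map in Definition \ref{DefBasis}(ii) by tensoring with $fm$ and taking the coend over $f$. Hence it is invertible.

A general object of $W$ has the form $g'w'$ with $w'$ in the basis. In the identity
$$\sigma_{gg'}(w')\simeq\sigma_g(g'w')\circ g\sigma_{g'}(w'),$$
two of the three maps are now known to be invertible. So $\sigma_g(g'w')$ is invertible too, and Lemma \ref{LemStrict} finishes the proof.
\end{proof}

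\begin{proof}[Proof of Theorem \ref{ThmWeight}]
(1) Write $G=\Gr(W,F)$ and $q:G\to W\star F$. For $T\in\Cat^\V$, apply Lemma \ref{LemStrict} to the weight $W^\op$ and the diagram $\Fun(F(-),T)^\op$ on $I^\coop$. It shows that $\Map(W\star F,T)\to\Map(G,T)$ is the inclusion of the functors that invert the marked morphisms. So $q$ is the stated localization.

By (\ref{EqPsh}), $\Ps(G)\simeq\{(W^\op)^\lax,\Ps^*F\}$. Evaluation at $(j,w')$ is restriction along the functor $F(j)\to G$, $y\mapsto(j,w',y)$. Its left adjoint preserves representables, so
$$G(-,(j,w',y))\simeq\lambda_{j,w'}\bigl(F(j)(-,y)\bigr).$$
By Lemma \ref{LemFree}(1), the value of this presheaf at $(i,w)$ is
$$\int^{h\in I(i,j)}W(i)(w,h^*w')\otimes h^*F(j)(-,y)\ \in\ \Ps(F(i)).$$
Evaluating at $x$ gives the formula. The maps $\sigma_h$ are precomposition with the marked morphisms, so the equivalence is induced as stated.

(2) Suppose $A$ is a basis, and let $c=(i_a,w_a,x)$. By Lemma \ref{LemFree}(2), $G(-,c)$ lies in the image of the fully faithful functor $q^*:\Ps(W\star F)\to\Ps(G)$. Therefore the unit
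$$G(-,c)\to q^*q_!G(-,c)\simeq(W\star F)(q-,qc)$$
is invertible, and $q$ is fully faithful on $\Gr_A(W,F)$. Every object of $W\star F$ comes from $G$, so by condition (i) it is equivalent to some $q(i,f^*w_a,x)\simeq q(i_a,w_a,fx)$. This proves essential surjectivity.

Conversely, take $\V=\U$ and $F=I(i,-)$, so that $W\star F\simeq W(i)$. Then $q$ sends $(i_a,w_a,f)$ to $f^*w_a$, and by (1) it acts on hom-objects by (\ref{EqBasis}). Essential surjectivity on $\Gr_A(W,F)$ is thus condition (i), and full faithfulness is condition (ii).

(3) The $\V$-category $M_0=\{W^\lax,\Ps_!F\}$ is a limit of presentable $\V$-modules along linear functors. So it is a presentable $\V$-module, with pointwise colimits and action. Let $H$ be its full subcategory on the objects
$$(i,w,x)=\lambda_{i,w}\bigl(F(i)(-,x)\bigr).$$
Since $\lambda_{i,w}$ is linear, $M_0((i,w,x),s)\simeq s_i(w)(x)$. These functors of $s$ are linear and jointly conservative, so $M_0\simeq\Ps(H)$ by (E4). The hom-objects of $H$ are given by Lemma \ref{LemFree}(1), because $h_!F(i)(-,x)\simeq F(j)(-,hx)$.

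Cotensors and limits preserve fully faithful functors. So the Yoneda embeddings identify $\{W,F\}$ with the full subcategory of $\{W,\Ps_!F\}$ on those $s$ whose values $s_i(w)$ are representable. Now apply Lemma \ref{LemStrict}.

(4) The full subcategory $\{W,\Ps_!F\}\subseteq M_0$ is a presentable submodule, and it contains $H_A$ by Lemma \ref{LemFree}(2). Its objects satisfy $s_j(fw_a)\simeq f_!s_{i_a}(w_a)$. By condition (i), the functors corepresented by the objects of $H_A$ are therefore jointly conservative on it, and (E4) identifies it with $\Ps(H_A)$. The same formula shows that all values of $s$ are representable once the $s_{i_a}(w_a)$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMarked}]
Proposition \ref{PropSlice} and parts (1) and (2) of Theorem \ref{ThmWeight} give the objects and hom-objects of $\Gr(F)$. A functor $\Gr(F)\to T$ is a map of weights $I_{-\sls}\to\Fun(F(-),T)$. It factors through $|I_{-\sls}^\dag|$, necessarily uniquely, just when it inverts the marked cells. This can be checked on components, where it says that $\Gr(F)\to T$ inverts the marked cells.

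For limits, let $\Gr^\vee(F)$ be the category $H_A$ of Theorem \ref{ThmWeight}(4), for the weight $I_{\sls-}$ and the basis of identities. A functor $C\to\{I_{\sls-},F\}$ is a map $I_{\sls-}\to\Fun(C,F(-))$. It factors through $|I_{\sls-}^\dag|$ just when its component at each object of $C$ inverts the marked cells. So $\mathrm{lim}^\lax(F)$ is the stated full subcategory.
\end{proof}

\section{Hom-objects in lax colimits}
\noindent In this section $I$ is a small marked $(\infty,2)$-category, and $\V$ is any presentably monoidal $\infty$-category, with its trivial algebra structure. The idea is that a marked morphism is inverted automatically once it has a left adjoint, and that on presheaves every transition functor $h^*$ has one.

Let $\Adj$ be the free $2$-category on an adjunction $\ell\dashv g$, with $g:0\to1$. By Riehl--Verity \cite{RV}, a functor from $[1]$ to an $(\infty,2)$-category extends along $g:[1]\to\Adj$ if and only if it classifies a morphism with a left adjoint, and the extension is then unique. The category $\Adj(1,1)$ is the augmented simplex category, with initial object $\id_1$.

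\begin{definition}
Let $u:I\to I^\adj$ be obtained by pushing out along one copy of $[1]\to\Adj$ for each marked morphism $f$. Write $f^L$ for the new left adjoint of $f$.
\end{definition}

\noindent Every morphism of $I^\adj$ is a \emph{zigzag}, that is, a composite of morphisms of $I$ and morphisms $f^L$. Indeed, the zigzags span a locally full subcategory through which the pushout cocone factors.

The operation $(-)^\coop$ preserves the handedness of adjunctions, and $f_!\dashv f^*$. So $\Ps^*F$, regarded as a diagram of $\infty$-categories, extends uniquely to a diagram $N$ on $(I^\adj)^\coop$ with $N(f^L)=f_!$. For a zigzag $z:i\to j$, the functor $z^*=N(z)$ is linear, and we put
$$F(z)(x,y)=\bigl(z^*F(j)(-,y)\bigr)(x).$$
Explicitly, for $h,f:i\to j$ in $I$ with $f$ marked,
$$F(h)(x,y)=F(j)(hx,y),\qquad F(f^L)(y,x)=F(j)(y,fx),$$
and for composites $F(z'z)(x,y)\simeq\int^{t}F(z)(x,t)\otimes F(z')(t,y)$.

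\begin{theorem}\label{ThmZigzag}
For every diagram $F:I\to\Cat^\V$, every $x\in F(i)$ and every $y\in F(j)$,
$$\mathrm{colim}^\lax(F)((i,x),(j,y))\simeq\colim_{z\in I^\adj(i,j)^\op}F(z)(x,y).$$
\end{theorem}

\begin{remark}
Every $\Cat_\infty$-weighted colimit is a partially lax colimit over a marked $(\infty,2)$-category \cite{GHL,AHM}. So the theorem computes the hom-objects of all such colimits in $\Cat^\V$, including all ordinary colimits. The indexing category $I^\adj(i,j)$ depends on neither $F$ nor $\V$.
\end{remark}

\noindent Let $\tau:\Cat_\omega\to\Cat_\infty$ be the left adjoint which inverts the cells of dimension at least $2$. It replaces each hom-category by its realization.

\begin{lemma}\label{LemCofinal}
Let $\Phi:I^\adj\to\Cat_\infty$ be a functor, let $E=\Un(\Phi)$, and let $E_I$ be the pullback of $E$ to $I$. Then $\tau E_I\to\tau E$ is the localization at the cocartesian morphisms over marked morphisms.
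\end{lemma}

\begin{proof}
Pullback along $E\to I^\adj$ preserves colimits by (F1), and so does $\tau$. Since localizations are stable under coproducts and pushouts, we may assume that $u$ is $g:[1]\to\Adj$.

Consider the cocartesian morphism $\phi:(0,x)\to(1,gx)$. Let $\psi:(1,gx)\to(0,x)$ be the morphism over $\ell$ given by the counit $\epsilon_x:\ell gx\to x$. In the description (F2), we have $\psi\phi=(\ell g,\epsilon_x)$ and $\phi\psi=(g\ell,g\epsilon_x)$. The counit lifts to a $2$-cell $\psi\phi\Rightarrow\id$. By the triangle identity, the unit lifts to a $2$-cell $\id\Rightarrow\phi\psi$. So $\phi$ is invertible in $\tau E$, and in particular $\Phi(1)\to\tau E$ is essentially surjective.

For $x,y\in\Phi(1)$, (F2) gives
$$\tau E((1,x),(1,y))\simeq\colim_{h\in\Adj(1,1)^\op}\Phi(1)(hx,y)\simeq\Phi(1)(x,y),$$
because $\id_1$ is terminal in $\Adj(1,1)^\op$. Hence $\Phi(1)\to\tau E$ is an equivalence. The fiber $\Phi(1)$ also maps by an equivalence to the localization of $E_{[1]}$ at the cocartesian morphisms, since that localization is the colimit of $\Phi(0)\to\Phi(1)$. The lemma follows by two-out-of-three.
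\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmZigzag}]
Put $W=|I_{-\sls}^\dag|$ and $W'=I^\adj_{-\sls}$. The fibers of $I_{i\sls}\to I$ are $\infty$-categories, so all $2$-cells of $I_{i\sls}$ are cartesian, and hence marked. Thus $W(i)$ is the localization of $\tau I_{i\sls}$ at the marked morphisms. By (F1), for any $\Phi:I^\adj\to\Cat_\infty$, the colimit $W\star\Phi u$ is the localization of $\tau E_I$ in Lemma \ref{LemCofinal}, and $\tau W'\star\Phi\simeq\tau E$.

By that lemma, the functors $I_{i\sls}\to I^\adj_{i\sls}$ induce a map $W\to u^*\tau W'$. Its adjoint $u_!W\to\tau W'$, evaluated at $i$, is the map $W\star\Phi u\to\tau W'\star\Phi$ for $\Phi=I^\adj(i,-)$. By the lemma again, this is an equivalence. Since $N$ takes values in $\infty$-categories, (\ref{EqPsh}) now gives
$$\Ps(\mathrm{colim}^\lax(F))\simeq\{W^\op,\Ps^*F\}\simeq\{(\tau W')^\op,N\}\simeq\{W'^{\,\op},N\}.$$
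Under these equivalences, restriction to $F(j)$ is evaluation at $(j,\id_j)$. So the left adjoint of this evaluation sends $F(j)(-,y)$ to the presheaf represented by $(j,y)$.

The identities form a basis of $W'$ by Proposition \ref{PropSlice}, and $N$ is a linear diagram of $\Sp$-modules. By Lemma \ref{LemFree}, this left adjoint is $\lambda_{j,\id_j}$, and the restriction of $\lambda_{j,\id_j}(m)$ to $F(i)$ is
$$\int^{z\in I^\adj(i,j)}W'(i)(\id_i,z)\otimes z^*m\ \simeq\colim_{z\in I^\adj(i,j)^\op}z^*m.$$
Here we have used that $W'(i)(\id_i,z)$ acts as a point, as in Remark \ref{RmkTrivial}. Take $m=F(j)(-,y)$ and evaluate at $x$.
\end{proof}

\section{Examples}
\noindent The first example shows that some weights have no basis. The second gives a setting in which every weight has one.

\subsection{Example: pushouts}
\noindent Take $\U=\Sp$ and $I=(1\xleftarrow{f}0\xrightarrow{g}2)$, with the terminal contravariant weight. Its colimits are pushouts. By condition (i), a basis would have to contain the elements over $1$ and $2$. For this pair, the source of (\ref{EqBasis}) is empty and the target is a point. So there is no basis, and by Theorem \ref{ThmWeight}(2) no choice of $A$ computes all pushouts.

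Theorem \ref{ThmZigzag}, with $f$ and $g$ marked, supplies the missing terms. For $x\in F(1)$ and $y\in F(2)$, the shortest zigzag $gf^L$ contributes
$$\int^{t\in F(0)}F(1)(x,ft)\otimes F(2)(gt,y),$$
and longer zigzags contribute longer coends of the same kind. No commutativity of $\V$ is needed, so this applies to categories enriched in bimodules or in the Gray tensor product, as well as to spectral categories.

\subsection{Example: relative tensor products}
\begin{proposition}
If every morphism of $I$ has a left adjoint, then every weight has a basis, consisting of all pairs $(i,w)$. Hence $W\star F\simeq\Gr(W,F)$ for every contravariant weight $W$ and every diagram $F$.
\end{proposition}

\begin{proof}
The hypothesis passes to $I^\coop$, so we may assume that $W$ is covariant. Condition (i) is clear. If $\ell\dashv g$, the source of the map in condition (ii) is
$$\int^hI(i_a,i_b)(\ell f,h)\otimes W(i_b)(hw_a,w_b)\simeq W(i_b)(\ell fw_a,w_b),$$
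and the map itself is the adjunction equivalence to $W(j)(fw_a,gw_b)$. The last claim is Theorem \ref{ThmWeight}(2).
\end{proof}

\noindent Suppose $I$ has one object, whose endomorphisms form a monoidal $\U$-category $R$. A contravariant weight is a right $R$-module $X$, a diagram is a left $R$-module $Y$, and the weighted colimit is $X\boxtimes_RY$. By Theorem \ref{ThmWeight}, this relative tensor product is always a localization of a $\V$-category with objects $(x,y)$ and hom-objects
$$\int^{r\in R}X(x,x'r)\otimes Y(ry,y').$$
For ordinary categories, this is a version of the category of optics \cite{Ril}. By the proposition, these are the hom-objects of $X\boxtimes_RY$ itself whenever $R$ is rigid.

\end{document}
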